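\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Dirichlet-type energy between annuli]{A short proof of the Chen--Kalaj theorems on the Dirichlet-type energy between concentric annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $\A_*$ be spherical annuli in $\R^n$, and consider the energy
$\mathcal{E}[h]=\int_{\A}\|Dh\|^{n-1}|h|^{1-n}dx$ of homeomorphisms from $\A$ onto $\A_*$ of class $\W^{1,n-1}$.
Chen and Kalaj found all minimizers of a related combined energy, and deduced the value of $\inf\mathcal{E}$, which is not attained when $n\geq4$.

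We give short proofs of all four theorems of their paper. After a M\"obius change of variables on each sphere $|x|=t$, the Poincar\'e inequality yields both the sharp bound for the angular energy and its extremals. We need neither a Jacobian estimate for Sobolev mappings nor the regularity of weakly conformal mappings. The energy of the minimizing sequence is controlled by the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec-1}

Fix $n\geq3$, $0<r<R<\infty$ and $0<r_*<R_*<\infty$, and put
$$
\A=\{x\in\R^n:r<|x|<R\},\qquad \A_*=\{y\in\R^n:r_*<|y|<R_*\}.
$$
The unit sphere of $\R^n$ is denoted by $\Sph$, its dimension by $m=n-1$, and its area by $\omega$. Linear maps carry the Hilbert--Schmidt norm $\|\cdot\|$. Points of $\A$ are written as $x=t\xi$ with $t\in(r,R)$ and $\xi\in\Sph$.

Let $\mathcal{F}$ be the class of homeomorphisms of $\A$ onto $\A_*$ that lie in $\W^{1,m}(\A)$. Its subclass $\mathcal{P}$ of {\it generalized radial} mappings consists of those of the form $h(t\xi)=H(t)T(\xi)$, where $H>0$ and $T$ is a conformal diffeomorphism of $\Sph$, of either orientation. The choice $T=\mathrm{id}$ gives the class $\mathcal{R}$ of {\it radial} mappings.

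For $h\in\mathcal{F}$, set $u=\log|h|$ and $S=h/|h|$. Both are continuous and belong to $\W^{1,m}(\A)$. The derivatives of $S$ are orthogonal to $S$, so the {\it Dirichlet-type energy} of $h=e^uS$ is
\begin{equation}\label{eq-1.1}
\mathcal{E}[h]=\int_{\A}\frac{\|Dh\|^{m}}{|h|^{m}}\,dx
=\int_{\A}\big(\|DS\|^2+|\nabla u|^2\big)^{m/2}dx.
\end{equation}
For $a,b>0$, the {\it combined energy} of $h$ is
$$
\mathbb{E}[a,b][h]=a^2\int_{\A}\|DS\|^m\,dx+b^2\int_{\A}|\nabla u|^m\,dx.
$$

Whether energy minimizers inherit the symmetry of the annuli is a question that comes from nonlinear elasticity. Iwaniec and Onninen \cite{IO} studied it for the exponent $n$, and Koski and Onninen \cite{KO} for the planar $p$-harmonic energy. Kalaj \cite{K1} showed that $\mathcal{E}$ has generalized radial minimizers when $n=3$, and conjectured the same in higher dimensions. Chen and Kalaj \cite{CK} settled the question: for $n\geq4$, generalized radial mappings give the right infimum, but there is no minimizer. Our purpose is to simplify their proof. The four theorems below are theirs, and we keep their numbering.

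Put
$$
\beta=\frac1{n-2},\qquad
\alpha(t)=\frac{R^\beta(t^\beta-r^\beta)}{t^\beta(R^\beta-r^\beta)},\qquad
K=\frac{Rr}{(n-2)^{n-2}(R^\beta-r^\beta)^{n-2}}.
$$
With $L=\log(R_*/r_*)$, the two sharp constants are
$$
I=\omega\, m^{m/2}(R-r)\quad\text{and}\quad J=\omega KL^{m},
$$
and the two extremal profiles are
$$
H_1(t)=r_*e^{L\alpha(t)}\quad\text{and}\quad H_2(t)=R_*e^{-L\alpha(t)}.
$$

\begin{thm}\label{thm-1.1}
Let $n\geq3$ and $a,b>0$. Every $h\in\mathcal{F}$ satisfies
$$
\mathbb{E}[a,b][h]\geq a^2I+b^2J.
$$
Equality holds if and only if $h(t\xi)=H_i(t)T(\xi)$, where $i\in\{1,2\}$ and $T$ is a conformal diffeomorphism of $\Sph$.
\end{thm}

For $\lambda>0$, let $\Phi^\lambda$ be the dilation of $\Sph$ by the factor $\lambda$ in stereographic coordinates. It preserves each meridian from $e_1$ to $-e_1$ and multiplies $\tan(\theta/2)$ by $\lambda$, where $\theta$ is the angular distance from $e_1$. Write $h_i^\lambda(t\xi)=H_i(t)\Phi^\lambda(\xi)$. The next result answers Kalaj's conjecture.

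\begin{thm}\label{thm-1.2}
If $n\geq4$, then
$$
\inf_{h\in\mathcal{F}}\mathcal{E}[h]=\inf_{h\in\mathcal{P}}\mathcal{E}[h]
=\lim_{\lambda\to0^+}\mathcal{E}[h_1^\lambda]=\lim_{\lambda\to0^+}\mathcal{E}[h_2^\lambda]=I+J,
$$
and no mapping in $\mathcal{F}$ attains this value.
\end{thm}

The last two results compare $\mathcal{R}$ with $\mathcal{P}$.

\begin{thm}\label{thm-1.3}
Let $n\geq4$, and let $h(t\xi)=H(t)\xi$ belong to $\mathcal{R}$. For every positive $\lambda\neq1$, the mapping $h^\lambda(t\xi)=H(t)\Phi^\lambda(\xi)$ satisfies $\mathcal{E}[h^\lambda]<\mathcal{E}[h]$.
\end{thm}

\begin{thm}\label{thm-1.4}
If $n\geq4$, then $\mathcal{E}$ has a minimum on $\mathcal{R}$, and this minimum is strictly larger than $\inf_{h\in\mathcal{P}}\mathcal{E}[h]$.
\end{thm}

\begin{rem}
In \cite{CK}, the integral of $\|DS\|^m$ is bounded below through a Jacobian estimate quoted from \cite{K1}. Equality there makes $S$ conformal on spheres only in the almost everywhere sense, and passing from this to a diffeomorphism requires a regularity theorem of Liouville type. Lemma \ref{lem-2.1} below replaces both steps. The limit in Theorem \ref{thm-1.2} is found in \cite{CK} by three lemmas, based on an explicit integral representation and an integrable majorant; here we just cut out a thin cone. For Theorem \ref{thm-1.4}, one tangent line inequality replaces the direct method, the regularity of the minimizer and the integration of the Euler--Lagrange equation.
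\end{rem}

\begin{rem}
The statement of Lemma \ref{lem-2.1} is known. Its proof is the one by which Luckhaus and Zemas \cite[Appendix A]{LZ} obtained Liouville's theorem on the sphere, using the centre of mass normalization of Hersch \cite{H}. We apply it to mappings that are not assumed to be conformal, so that it gives the inequality as well. From \cite{CK} we retain the splitting of the energy, the convexity estimate for its radial part, the family $h_i^\lambda$, and the proof of Theorem \ref{thm-1.3}. The limit in Section \ref{sec-4} is an elementary case of the Brezis--Lieb lemma \cite{BL}, which we prove directly. Tangent line arguments like the one in Section \ref{sec-5} are standard; see \cite{K2} for a planar example.
\end{rem}

Section \ref{sec-2} contains two lemmas. Theorems \ref{thm-1.1} and \ref{thm-1.2} are proved in Sections \ref{sec-3} and \ref{sec-4}, and the results on radial mappings in Section \ref{sec-5}.

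\section{Preliminary results}\label{sec-2}

Let $\sigma$ be the surface measure on $\Sph$, normalized by $\sigma(\Sph)=1$, so that $dx=\omega t^m\,dt\,d\sigma$. For mappings defined on $\Sph$, the symbol $D$ means the tangential derivative.

The eigenvalue of $-\Delta_{\Sph}$ on spherical harmonics of degree $j$ is $j(j+m-1)$ (see \cite[Chapter II]{C}). This gives the Poincar\'e inequality in the following form.

\begin{ThmA}
If $g\in\W^{1,2}(\Sph,\R^n)$ has mean zero, then
$\int_{\Sph}\|Dg\|^2d\sigma\geq m\int_{\Sph}|g|^2d\sigma$.
Equality holds only if $g$ is the restriction of a linear map.
\end{ThmA}

A conformal diffeomorphism $T$ of $\Sph$ with stretch factor $k$ multiplies area by $k^m$. Hence, for $f\in\W^{1,m}(\Sph,\R^n)$,
\begin{equation}\label{eq-2.1}
\int_{\Sph}\|D(f\circ T)\|^md\sigma=\int_{\Sph}\|Df\|^md\sigma,
\qquad
\int_{\Sph}\|DT\|^md\sigma=m^{m/2}.
\end{equation}

For $|p|\leq1$ and $\xi\in\Sph\setminus\{-p\}$, define
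\begin{equation}\label{eq-2.2}
\phi_p(\xi)=p+k_p(\xi)(\xi+p),\qquad k_p(\xi)=\frac{1-|p|^2}{|\xi+p|^2}.
\end{equation}
Expanding the square gives $|\phi_p(\xi)|^2=|p|^2+k_p(\xi)|\xi+p|^2=1$. If $|p|=1$, then $\phi_p\equiv p$. If $|p|<1$, then $\phi_p$ is an inversion followed by a translation. It is then a conformal diffeomorphism of $\Sph$, with stretch factor $k_p$ and inverse $\phi_{-p}$.

On a great circle through $e_1$, with coordinate $z=e^{i\theta}$, the mapping $\phi_{se_1}$ is $z\mapsto(z+s)/(1+sz)$. It multiplies $(z-1)/(z+1)=i\tan(\theta/2)$ by $(1-s)/(1+s)$. Therefore
\begin{equation}\label{eq-2.3}
\Phi^\lambda=\phi_{se_1}\quad\text{for}\quad s=\frac{1-\lambda}{1+\lambda}.
\end{equation}

\begin{lem}\label{lem-2.1}
Let $f:\Sph\to\Sph$ be continuous, of class $\W^{1,m}$, and not homotopic to a constant. Then
$$
\int_{\Sph}\|Df\|^md\sigma\geq m^{m/2},
$$
with equality if and only if $f$ is a conformal diffeomorphism.
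\end{lem}

\begin{proof}
By bounded convergence, $F(p)=\int_{\Sph}f\circ\phi_p\,d\sigma$ is continuous on the closed unit ball, and $F=f$ on $\Sph$. If $F$ had no zero, then $F/|F|$ would extend $f$ to a mapping of the ball into $\Sph$, and $f$ would be homotopic to a constant. So $g=f\circ\phi_p$ has mean zero for some $|p|<1$. Since $m\geq2$ and $|g|=1$, formula \eqref{eq-2.1}, H\"older's inequality and Theorem A give
$$
\Big(\int_{\Sph}\|Df\|^md\sigma\Big)^{2/m}
=\Big(\int_{\Sph}\|Dg\|^md\sigma\Big)^{2/m}
\geq\int_{\Sph}\|Dg\|^2d\sigma\geq m.
$$
If equality holds, then $g$ is linear and takes unit vectors to unit vectors. Thus $g$ is orthogonal, and $f=g\circ\phi_{-p}$ is a conformal diffeomorphism. The converse is part of \eqref{eq-2.1}.
\end{proof}

We also record two standard topological facts.

\begin{lem}\label{lem-2.2}
Let $h\in\mathcal{F}$.
\begin{enumerate}
\item None of the mappings $S_t(\xi)=S(t\xi)$, $r<t<R$, of $\Sph$ to itself is homotopic to a constant.
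\item The function $|h|$ tends to $r_*$ at one boundary sphere of $\A$ and to $R_*$ at the other.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The mapping $S_t$ is the composition of the homotopy equivalences $\xi\mapsto t\xi$, $h$ and $y\mapsto y/|y|$, and $\Sph$ is not contractible.

(2) For small $\varepsilon>0$, the set $\{r_*+\varepsilon\leq|h|\leq R_*-\varepsilon\}$ is compact, so it misses a thin shell along each boundary sphere. Such a shell is connected, so either $|h|<r_*+\varepsilon$ throughout it or $|h|>R_*-\varepsilon$ throughout it. Thus $|h|$ tends to $r_*$ or to $R_*$ at each boundary sphere. Both values occur, since $|h|$ attains neither its infimum $r_*$ nor its supremum $R_*$ in $\A$.
\end{proof}

\section{Proof of Theorem \ref{thm-1.1}}\label{sec-3}

We estimate $S$ on spheres and $u$ on rays. By Fubini's theorem for Sobolev functions, $S_t\in\W^{1,m}(\Sph)$ for almost every $t$, and $u$ and $S$ are absolutely continuous on almost every ray. Lemmas \ref{lem-2.1} and \ref{lem-2.2}(1) give
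\begin{equation}\label{eq-3.1}
\int_{\A}\|DS\|^mdx
=\omega\int_r^R\!\!\int_{\Sph}\big(t^2|\partial_tS|^2+\|DS_t\|^2\big)^{m/2}d\sigma\,dt\geq I.
\end{equation}
Equality requires that $\partial_tS=0$ almost everywhere and that almost every $S_t$ be a conformal diffeomorphism. As $S$ is continuous, equality holds exactly when $S(t\xi)=T(\xi)$ for a single conformal diffeomorphism $T$.

Next, $\alpha'(t)\,dt$ is a probability measure on $(r,R)$, and $t^m\alpha'(t)^{m-1}=K$. By Lemma \ref{lem-2.2}(2), $\int_r^R\partial_tu\,dt=\pm L$ on almost every ray, with a sign that does not depend on the ray. Jensen's inequality therefore gives
\begin{equation}\label{eq-3.2}
\int_{\A}|\nabla u|^mdx
\geq\omega K\int_{\Sph}\int_r^R\Big|\frac{\partial_tu}{\alpha'}\Big|^m\alpha'\,dt\,d\sigma
\geq\omega KL^m=J.
\end{equation}
Equality forces $\partial_tu=\pm L\alpha'$ almost everywhere. By continuity and Lemma \ref{lem-2.2}(2), this means that $|h(t\xi)|\equiv H_1(t)$ or $|h(t\xi)|\equiv H_2(t)$. Conversely, both profiles give equality in \eqref{eq-3.2}.

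Adding \eqref{eq-3.1} and \eqref{eq-3.2} with the weights $a^2$ and $b^2$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm-1.2}}\label{sec-4}

Now $m>2$, so $(X^2+Y^2)^{m/2}\geq X^m+Y^m$ for $X,Y\geq0$, strictly when $XY>0$. By \eqref{eq-1.1} and Theorem \ref{thm-1.1},
$$
\mathcal{E}[h]\geq\mathbb{E}[1,1][h]\geq I+J.
$$
If the second inequality is an equality, then $h(t\xi)=H_i(t)T(\xi)$. In that case $DS$ and $\nabla u$ vanish nowhere, and the first inequality is strict. Hence
\begin{equation}\label{eq-4.1}
\mathcal{E}[h]>I+J\quad\text{for every }h\in\mathcal{F}.
\end{equation}

Since $h_i^\lambda\in\mathcal{P}\subset\mathcal{F}$, it remains to prove that $\limsup_{\lambda\to0^+}\mathcal{E}[h_i^\lambda]\leq I+J$. For $h=h_i^\lambda$, write $X_\lambda=\|DS\|$ and $Y=|\nabla u|$. The function $Y$ does not depend on $\lambda$, and the equality cases of \eqref{eq-3.1} and \eqref{eq-3.2} say that
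$$
\int_{\A}X_\lambda^m\,dx=I,\qquad\int_{\A}Y^m\,dx=J.
$$
Fix $\delta>0$ and consider the cone $U=\{t\xi\in\A:|\xi+e_1|<\delta\}$. By \eqref{eq-2.2} and \eqref{eq-2.3}, $X_\lambda(t\xi)=\sqrt m\,k_{se_1}(\xi)/t$ tends to $0$ uniformly on $\A\setminus U$ as $\lambda\to0^+$, that is, as $s\to1^-$. So the energy on $\A\setminus U$ tends to $\int_{\A\setminus U}Y^mdx\leq J$. On $U$, we use $(X_\lambda^2+Y^2)^{1/2}\leq X_\lambda+Y$ and the triangle inequality in $L^m(U)$. Together these give
$$
\limsup_{\lambda\to0^+}\mathcal{E}[h_i^\lambda]\leq J+\big(I^{1/m}+\|Y\|_{L^m(U)}\big)^m.
$$
Letting $\delta\to0$ finishes the proof. \qed

\section{Proofs of Theorems \ref{thm-1.3} and \ref{thm-1.4}}\label{sec-5}

If $h(t\xi)=H(t)\xi$ belongs to $\mathcal{R}$, then $H$ is monotone and absolutely continuous. With $w=t|H'|/H$ and $\Psi(w)=(m+w^2)^{m/2}$, we thus have
\begin{equation}\label{eq-5.1}
\mathcal{E}[h]=\omega\int_r^R\Psi(w)\,dt<\infty,\qquad\int_r^R\frac{w}{t}\,dt=L.
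\end{equation}

\subsection{Proof of Theorem \ref{thm-1.3}}
Minkowski's inequality in $L^{m/2}(\sigma)$ and \eqref{eq-2.1} show that
$$
\mathcal{E}[h^\lambda]=\omega\int_r^R\!\!\int_{\Sph}\big(\|D\Phi^\lambda\|^2+w(t)^2\big)^{m/2}d\sigma\,dt
\leq\omega\int_r^R\Psi(w)\,dt=\mathcal{E}[h].
$$
The inequality is strict, because $m/2>1$, the function $\|D\Phi^\lambda\|$ is not constant for $\lambda\neq1$, and $w>0$ on a set of positive measure. \qed

\subsection{Proof of Theorem \ref{thm-1.4}}
The derivative $\Psi'$ is an increasing homeomorphism of $[0,\infty)$. For $\tau>0$, define $w_\tau$ on $[r,R]$ by $\Psi'(w_\tau(t))=\tau/t$. The integral $\int_r^Rw_\tau\,dt/t$ is continuous in $\tau$, and tends to $0$ as $\tau\to0$ and to $\infty$ as $\tau\to\infty$. Fix $\tau$ so that it equals $L$. Then
$$
h_*(t\xi)=r_*\exp\Big(\int_r^t\frac{w_\tau(s)}{s}\,ds\Big)\,\xi
$$
belongs to $\mathcal{R}$. For any $h\in\mathcal{R}$, the convexity of $\Psi$ and \eqref{eq-5.1} yield
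$$
\mathcal{E}[h]-\mathcal{E}[h_*]\geq\omega\int_r^R\frac{\tau}{t}\,(w-w_\tau)\,dt=0.
$$
So $h_*$ minimizes $\mathcal{E}$ on $\mathcal{R}$. Finally, \eqref{eq-4.1} and Theorem \ref{thm-1.2} give $\mathcal{E}[h_*]>I+J=\inf_{h\in\mathcal{P}}\mathcal{E}[h]$. \qed

\end{document}
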